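\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\wt{\widetilde}
\def\bbp{\mathbb P}
\def\bbc{\mathbb C}
\def\bbz{\mathbb Z}
\def\calo{\mathcal O}
\def\cale{\mathcal E}

\begin{document}

\title[Albanese fibrations of arbitrary gonality]{Upper bounds on the genus of Albanese fibrations of arbitrary gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $q(S)=1$, whose general Albanese fiber has genus $g$ and gonality $d$. We prove that $2g-2\le d\,(K_S^2)^2+Cd^2K_S^2$ for an absolute constant $C$. Together with a series of examples, this shows that the largest possible genus has order $d\,\chi(\calo_S)^2$ in the whole range $2\le d\le\chi(\calo_S)$. For a fibration $f$ over an arbitrary curve we prove that $2g-2\le (K_f^2)^2+Cd^2K_f^2$, unless the fibers cover a fixed curve of positive genus. Both terms of this bound have the optimal order.
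\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bbc$. Let $S$ be a minimal surface of general type whose Albanese image is a curve $B$. Then $g(B)=q(S)$, and the Albanese map is a fibration
$$f:\,S\longrightarrow B.$$
Write $g$ for the genus of its general fiber and $\chi=\chi(\calo_S)$. Surfaces with given $\chi$ form a bounded family, so $g$ is bounded by some function of $\chi$. Ling and L\"u \cite{LL1,LL2} raised the following problem.

\begin{question}\label{question}
How does the largest possible value of $g$ depend on $\chi$?
\end{question}

The explicit bounds that we know of cover the following cases; see also \cite{GHL} for a recent account.
\begin{enumerate}
\item If $q(S)\ge2$, then $g\le\chi+1$, and this is sharp, cf. \cite{Cat}.
\item If $q(S)=1$ and $K_S^2\le4\chi$, then $g\le\max\{6,3\chi+1\}$ by \cite{LL2}. That paper also reports bounds of Jiang and Lin for $\chi=1$ and $K_S^2=4,5$.
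\item If $q(S)=1$ and $f$ is hyperelliptic, then $g\le\frac{25}4\chi^2+\frac{19}2\chi+2$, and quadratic growth occurs \cite{LL1}.
\end{enumerate}

The proof of (3) uses Xiao's formulas for double covers. Our main result is a quadratic bound in every gonality, with no hypothesis on the slope, the monodromy or the singular fibers. By the \emph{gonality} of a fibration we mean that of its general fiber. Throughout the paper
$$\theta(d)=\min\{240\,d^3,\ C d^2\},$$
where $C\ge 640$ is an absolute constant fixed in Section \ref{sec-norm}. The constant $C$ is ineffective, but the estimate $\theta(d)\le240d^3$ makes the bounds \eqref{eq-main} and \eqref{eq-general} below explicit.

\begin{theorem}\label{thm-main}
Let $S$ be a minimal surface of general type with $q(S)=1$, whose Albanese fibration has genus $g$ and gonality $d$. Then
\begin{equation}\label{eq-main}
2g-2\le d\,(K_S^2)^2+\theta(d)\,K_S^2 .
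\end{equation}
In particular, $g\le\frac{81}2\,d\chi^2+\frac92\,\theta(d)\chi+1$.
\end{theorem}

The leading term has the right order in both $\chi$ and $d$. Let $g_{\max}(d,\chi)$ be the largest genus of an Albanese fibration of gonality at most $d$ on a minimal surface of general type with $q=1$ and $\chi(\calo_S)\le\chi$.

\begin{theorem}\label{thm-order}
There are absolute constants $c_1,c_2>0$ such that
$$c_1\,d\chi^2\le g_{\max}(d,\chi)\le c_2\,d\chi^2\qquad\text{for all }\ 2\le d\le\chi .$$
\end{theorem}

The bound of \cite{LL1} holds, with other constants, for all hyperelliptic fibrations that are not locally trivial. In gonality four there is no such bound: Penegini and Polizzi \cite{PP} found bielliptic fibrations of unbounded genus on a single surface with $p_g=q=2$. Their fibers cover a fixed elliptic curve. We show that covers of a fixed curve are the only obstruction.

\begin{theorem}\label{thm-general}
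Let $f:S\to B$ be a relatively minimal fibration of genus $g\ge2$ and gonality $d$ over any curve, and assume that $f$ is not locally trivial. Then
\begin{equation}\label{eq-general}
2g-2\le (K_f^2)^2+\theta(d)\,K_f^2 ,
\end{equation}
unless there is a dominant rational map over $B$ from $S$ to a locally trivial fibration of positive genus, whose degree is a proper divisor of $d$. In particular, \eqref{eq-general} always holds when $d$ is prime.
\end{theorem}

The order of the first term in \eqref{eq-general} is attained by the hyperelliptic examples of \cite[\S5]{LL1}, and that of the second by Example \ref{ex-2}.

\begin{remark}
Theorem \ref{thm-main} says that every Albanese fibration with $q=1$ has gonality at least $c\min\{g/\chi^2,\sqrt{g/\chi}\}$, with $c>0$ absolute. Hence $g$ is bounded by a polynomial in $\chi$ if and only if the gonality is. We do not decide whether this is so, and Question \ref{question} remains open when $d$ is much larger than $\chi$. For $d=2$ the constants of \cite{LL1} are better than ours.
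\end{remark}

For a cover $\pi:S\dashrightarrow X$ of degree at least four, two branches of the branch curve can cross on disjoint sheets without producing a singular point of the cover. The invariants of $S$ therefore give no direct control on the branch curve. The key step is to recover this control when $\pi$ is primitive (Theorem \ref{thm-norm}). We regard the Galois conjugates of $K_f$ as points of a Euclidean space. The Hodge index theorem forces two conjugates to be close when the corresponding sheets meet often, and primitivity then bounds the diameter of the whole configuration.

The index theorem was applied to fiber products of covers by Kulikov \cite{Kul} in his work on Chisini's conjecture, and our use of the diagonal is in the spirit of Mumford's gap principle \cite{Mum}. To pass from $d^3$ to $d^2$ we use a theorem of Tessera and Tointon \cite{TT}, which rests on the work of Breuillard, Green and Tao \cite{BGT}.

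Section \ref{sec-prelim} collects the facts on fibrations that we need. In Section \ref{sec-upper} we deduce Theorems \ref{thm-main} and \ref{thm-general} from Theorem \ref{thm-norm}, which is proved in Section \ref{sec-norm}. Section \ref{sec-example} contains the examples and the proof of Theorem \ref{thm-order}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The surface fibrations}
A fibration $h:X\to B$ is a surjective morphism with connected fibers from a smooth projective surface to a smooth projective curve. Its genus $g(h)$ may be any nonnegative integer. We put $K_h=K_X-h^*K_B$, and denote numerical equivalence by $\equiv$. The fibration is \emph{locally trivial} if it is smooth with mutually isomorphic fibers. We use the following standard facts, cf. \cite{bhpv}, in which $h$ is relatively minimal with fiber $\Gamma$.
\begin{enumerate}
\item If $g(h)=0$, then $h$ is locally trivial and $K_h^2=0$.
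\item If $g(h)=1$, then $K_h\equiv a\Gamma$ by the canonical bundle formula, where $a=0$ if $h$ is locally trivial and $a\ge\frac12$ otherwise.
\item If $g(h)\ge2$, then $K_h$ is nef, and $K_h^2=0$ if and only if $h$ is locally trivial.
\item Let $g(h)\ge2$, and let $h'$ be the relatively minimal model of a finite base change of $h$. On a smooth surface dominating both total spaces, the pull-back of $K_h$ minus the pull-back of $K_{h'}$ is linearly equivalent to an effective divisor, cf. \cite{Tan}.
\end{enumerate}
The Hodge index theorem will mostly be used in this form: a divisor $D$ of degree zero on the fibers of a map onto a curve satisfies $D^2\le0$.

A pencil of minimal degree on the general fiber need not be defined over $\bbc(B)$. We use instead the tower theorem of Nguyen and Saito, as presented by Poonen.

\begin{lemma}[{\cite[\S2]{Poo}}]\label{lem-tower}
Let $f:S\to B$ have gonality $d$. There are a divisor $d_1$ of $d$, a relatively minimal fibration $h_1:X_1\to B$ of gonality at most $d_1$ and genus at most $(d_1-1)^2$, and a dominant rational map $S\dashrightarrow X_1$ over $B$ of degree $d/d_1$.
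\end{lemma}

Indeed, take a function of degree $d$ on the geometric generic fiber. By \cite[Cor.\,2.3]{Poo}, its Galois conjugates generate a subfield of some index $d/d_1$ and of genus at most $(d_1-1)^2$. This subfield descends to $\bbc(B)$, and the function has degree $d_1$ in it.

\subsection{The norm of the relative canonical divisor}\label{sec-defnorm}
Let $f:S\to B$ be relatively minimal of genus $g\ge2$, and put
$$n=2g-2 .$$
Let $h:X\to B$ be a relatively minimal fibration with fiber $\Gamma$, and let $\pi:S\dashrightarrow X$ be a dominant rational map over $B$ of degree $\delta$. By flattening the graph of $\pi$, we find a sequence of blow-ups $\tau:\wt X\to X$ such that the normalization $\wt S$ of $\wt X$ in $\bbc(S)$ has a birational morphism $\sigma:\wt S\to S$. Let $\tilde\pi:\wt S\to\wt X$ be the induced finite map and $\tilde h=h\circ\tau$. The \emph{norm} of $K_f$ is the divisor class
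$$M=\tilde\pi_*\sigma^*K_f .$$
By the projection formula $M$ is nef and $M\cdot\Gamma=n$. Further blow-ups replace $M$ by its pull-back. Write
$$M=\tau^*M_0-\sum m_i\cale_i,$$
where the $\cale_i$ are the total transforms of the exceptional curves. Then $M_0$ is nef and $m_i\ge0$. The index theorem applied to $\tilde\pi^*M-\delta\sigma^*K_f$ gives $M^2\ge\delta K_f^2$, so
\begin{equation}\label{eq-M0}
M_0^2=M^2+\sum m_i^2\ge\delta K_f^2 .
\end{equation}
Let $R$ be the push-forward to $S$ of the ramification divisor of $\tilde\pi$. Intersecting the Hurwitz formula with $\sigma^*K_f$, we get
\begin{equation}\label{eq-hurwitz}
M_0\cdot K_h+\sum m_i=M\cdot K_{\tilde h}=K_f^2-K_f\cdot R\le K_f^2 .
\end{equation}
If $g(h)\ge2$, put $n_h=2g(h)-2$. The index theorem applied to $n_hM_0-nK_h$, together with \eqref{eq-hurwitz}, gives
\begin{equation}\label{eq-hodge}
\frac{n_h}{n}\,M_0^2+\frac n{n_h}\,K_h^2\le2K_f^2 .
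\end{equation}

\begin{lemma}\label{lem-compare}
Suppose that neither $f$ nor $h$ is locally trivial. If $g(h)=1$, then $n\le2K_f^2$. If $g(h)\ge2$, then
$$n\le 2K_f^2\,\frac{n_h}{K_h^2}\qquad\text{and}\qquad \delta K_h^2\le K_f^2 .$$
\end{lemma}

\begin{proof}
If $g(h)=1$, then $n/2\le M_0\cdot K_h\le K_f^2$. If $g(h)\ge2$, the first inequality follows from \eqref{eq-hodge}, and the second from
$\delta K_f^2K_h^2\le M_0^2K_h^2\le(M_0\cdot K_h)^2\le(K_f^2)^2$.
\end{proof}

\begin{lemma}\label{lem-ruled}
Suppose that $g(h)=0$. The relatively minimal model $X$ of $\wt X$ can be chosen so that $m_i\le n/2$ for all $i$. Moreover,
$$M_0^2=-n\,M_0\cdot K_h\qquad\text{and}\qquad -M\cdot K_{\tilde h}\le M^2/n .$$
\end{lemma}

\begin{proof}
A fiber has canonical degree $-2$. In a reducible fiber the only components of negative canonical degree are the $(-1)$-curves, so their multiplicities add up to at least two. As $M$ is nef, one of them has $M$-degree at most $n/2$. Contract it, push $M$ forward, and repeat. This gives the model $X$.

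On $X$ the class $2M_0+nK_h$ is numerically a multiple of $\Gamma$. Its square is zero, which gives the equality. It follows that $M^2+nM\cdot K_{\tilde h}=\sum m_i(n-m_i)\ge0$.
\end{proof}

\subsection{Locally trivial fibrations over an elliptic curve}
The \emph{index} $\lambda(h)$ of a fibration $h$ is the least positive degree of a divisor on its fibers. For bielliptic surfaces the next lemma follows from Serrano's work \cite{Ser}, which is used for a similar purpose in \cite{LL2}.

\begin{lemma}\label{lem-index}
Let $h:X\to B$ be locally trivial with $q(X)=g(B)=1$.
\begin{enumerate}
\item If a divisor $D$ satisfies $D^2>0$ and $D\cdot\Gamma>0$, then $D\cdot\Gamma\le\lambda(h)D^2$.
\item If $g(h)\le(d_1-1)^2$ for a positive integer $d_1$, then $\lambda(h)\le2d_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(h)$.

(1) The topological Euler characteristic of $X$ is zero, so $b_2(X)=2$. Choose a divisor $U$ with $U\cdot\Gamma=\lambda$ and write $D\equiv aU+b\Gamma$. Both $a=D\cdot\Gamma/\lambda$ and $b\lambda=D\cdot U-aU^2$ are integers. Hence $D^2=a(aU^2+2b\lambda)$ is a positive multiple of $a$.

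(2) If $g(h)=0$, then $\lambda=1$. Otherwise $X=(E'\times Z)/G$, where $G$ is a finite group of translations of an elliptic curve $E'$ with $E'/G=B$, acting faithfully on the fiber $Z$. For $g(h)\ge2$ the group $G$ is the monodromy group. It is abelian, so $|G|\le4g(h)+4$ by \cite{Nak}. For $g(h)=1$ the surface $X$ is bielliptic and $|G|\le9$. In both cases $d_1\ge2$ and $|G|\le4d_1^2$.

As $q(X)=1$, we have $Z/G\cong\bbp^1$, so the stabilizers $G_z$ of the points of $Z$ generate $G$. Therefore the exponent $\epsilon$ of $G$ divides the least common multiple of the $|G_z|$. The image of $E'\times\{z\}$ has degree $|G|/|G_z|$ over $B$, and so $\lambda\le|G|/\epsilon$. Since $G$ is generated by two elements, $|G|\le\epsilon^2$. Thus $\lambda\le\sqrt{|G|}\le2d_1$.
\end{proof}

\section{Quadratic upper bounds on fibrations of given gonality}\label{sec-upper}

We call $\pi:S\dashrightarrow X$ \emph{primitive} if $\delta\ge2$ and there is no field strictly between $\bbc(X)$ and $\bbc(S)$. Let
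$$r=n-\delta\big(2g(h)-2\big)$$
be the degree of the ramification divisor on a general fiber. Both upper bounds follow from the next estimate.

\begin{theorem}\label{thm-norm}
In the setting of Section \ref{sec-defnorm}, let $\pi$ be primitive and $h$ locally trivial. Assume that either $g(h)\ge1$ and $r\ge n/2$, or $g(h)=0$ and $n\ge\theta(\delta)$. Then
$$M^2\le\tfrac12\,\theta(\delta)\,K_f^2 .$$
\end{theorem}

We postpone its proof to Section \ref{sec-norm}.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-general}]
Let $f:S\to B$ be relatively minimal and not locally trivial, of genus $g\ge2$ and gonality $d$. Consider the following two hypotheses.
\begin{itemize}
\item[(A)] $q(S)=g(B)=1$.
\item[(B)] $S$ admits no map as in the exceptional case of Theorem \ref{thm-general}.
\end{itemize}
Put $a=d$ under (A) and $a=1$ under (B). We prove by induction on $d$ that
\begin{equation}\label{eq-goal}
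n\le a\,(K_f^2)^2+\theta(d)K_f^2 .
\end{equation}
This gives \eqref{eq-main} and \eqref{eq-general}, and the last assertion of Theorem \ref{thm-main} follows from $K_S^2\le9\chi$. Note that $\theta(x)/x^2$ is nondecreasing, and is at least $480$ for $x\ge2$.

Take $h_1:X_1\to B$ as in Lemma \ref{lem-tower}. If $h_1$ is not locally trivial, then Lemma \ref{lem-compare} gives $n\le4d^2K_f^2$, and we are done. So assume that $h_1$ is locally trivial. Then $\bbc(X_1)\ne\bbc(S)$. A maximal proper subfield of $\bbc(S)$ containing $\bbc(X_1)$ gives a factorization
$$S\overset{\pi}{\dashrightarrow}X\dashrightarrow X_1,$$
with $h:X\to B$ relatively minimal and $\pi$ primitive of degree $\delta$. The map to $X_1$ shows that $h$ has gonality at most $d/\delta$, and the map $\pi$ shows that equality holds. The fibration $h$ inherits (A), respectively (B). There are three cases.

\smallskip
(1) \emph{$h$ is not locally trivial.} If $g(h)=1$, then $n\le2K_f^2$ by Lemma \ref{lem-compare}. If $g(h)\ge2$, the same lemma and the induction hypothesis give
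$$n\le2K_f^2\big(aK_h^2+\theta(d/\delta)\big)\le a\,(K_f^2)^2+\theta(d)K_f^2 .$$

(2) \emph{$g(h)=0$.} We may assume that $n>\theta(\delta)K_f^2$. Then Theorem \ref{thm-norm} applies, and in particular $2M^2<n$. Choose $X$ as in Lemma \ref{lem-ruled}. By that lemma and \eqref{eq-M0},
$$t=M_0^2/n=-M_0\cdot K_h$$
is a positive integer. By \eqref{eq-hurwitz} we have $\sum m_i\le K_f^2+t$, so
$$nt=M^2+\sum m_i^2<\frac n2+\frac n2\,(K_f^2+t).$$
Hence $1\le t\le K_f^2$. In this range $(K_f^2+t)^2/t$ decreases with $t$. Using $\sum m_i^2\le(\sum m_i)^2$, we obtain
$$n\le\frac{M^2+(K_f^2+t)^2}{t}\le M^2+(K_f^2+1)^2\le(K_f^2)^2+\theta(\delta)K_f^2 .$$

(3) \emph{$h$ is locally trivial and $g(h)\ge1$.} Here $d/\delta\ge2$, so this case is excluded by (B). Assume (A). Pulling back divisors from $X_1$ and applying Lemma \ref{lem-index}\,(2) to $h_1$, we get
$$\lambda(h)\le\frac{d}{d_1\delta}\,\lambda(h_1)\le\frac{2d}\delta .$$
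By Lemma \ref{lem-index}\,(1), $n\le\lambda(h)M_0^2$.

If $r<n/2$, then $g(h)\ge2$ and $n<2\delta n_h$. By \eqref{eq-hodge} we have $n_h\le2\lambda(h)K_f^2$, and so $n\le8dK_f^2$.

If $r\ge n/2$, then Theorem \ref{thm-norm} applies. Since $K_h$ is nef, \eqref{eq-hurwitz} gives $\sum m_i\le K_f^2$. Therefore
$$n\le\frac{2d}\delta\Big((K_f^2)^2+\tfrac12\theta(\delta)K_f^2\Big)\le d\,(K_f^2)^2+\theta(d)K_f^2 .$$
This proves \eqref{eq-goal}.
\end{proof}

\section{Upper bound on the norm for primitive maps}\label{sec-norm}

In this section we prove Theorem \ref{thm-norm}. Primitivity enters only through the following lemma on permutation groups.

\begin{lemma}\label{lem-group}
There is an absolute constant $C_0\ge16$ with the following property. Let $G$ be a primitive permutation group on $\{1,\dots,\delta\}$, where $\delta\ge2$. Let $x_1,\dots,x_\delta$ be points of a Euclidean space whose distances $\rho_{ij}=\|x_i-x_j\|$ are $G$-invariant, and let $\rho=\max\rho_{ij}$. Let $(I_y)$ be a finite family of nontrivial subgroups of $G$ which, counted with multiplicities, is invariant under conjugation. For a fixed $N>0$ put
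\begin{equation}\label{eq-rj}
r_j=\frac1N\sum_y\#\{\gamma\in I_y\mid\gamma(1)=j\}\quad(2\le j\le\delta),\qquad r=\sum_{j\ge2}r_j .
\end{equation}
Then
$$r^2\rho^2\le c(\delta)\sum_{j\ge2}r_j^2\rho_{1j}^2,\qquad\text{where }\ c(\delta)=\min\{6\delta^2,\,C_0\delta\}.$$
\end{lemma}

We set $C=40C_0$, so that $\theta(\delta)=40\,\delta\,c(\delta)$. We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm-norm}]
\emph{Step 1: the conjugates of the canonical class.}
Choose a Galois cover $B'\to B$, of degree $\beta$, such that the relatively minimal model $f':S'\to B'$ of $S\times_BB'$ is semistable. Put $X'=X\times_BB'$. Then $h':X'\to B'$ is locally trivial, and $S'\dashrightarrow X'$ has degree $\delta$. Apply Section \ref{sec-defnorm} to this map, and denote the resulting objects by $\wt S',\wt X',M',R'$.

Let $\Omega$ be the compositum of $\bbc(B')$ and the Galois closure of $\bbc(S)/\bbc(X)$. The group $\mathcal G=\mathrm{Gal}(\Omega/\bbc(X))$ permutes the $\delta$ embeddings of $\bbc(S)$ in $\Omega$ over $\bbc(X)$. Its image $G$ in the symmetric group is primitive, because $\pi$ is.

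Let $Y$ be a smooth projective model of $\Omega$ on which $\mathcal G$ acts. We blow up $Y$ equivariantly whenever this is needed to make a map from $Y$ regular; intersection numbers of pull-backs are not affected. The embeddings give morphisms $p_1,\dots,p_\delta:Y\to S$, all of the same degree $N$. Combined with $Y\to B'$, they give morphisms $p_i':Y\to S'$ of degree $N/\beta$. These are all the lifts of $Y\to X'$ to $S'$. Put
$$K_i=p_i^*K_f,\qquad P_i=p_i'^*K_{f'},\qquad \langle D,D'\rangle=\frac{D\cdot D'}{N},$$
and let $\Phi$ be a general fiber of $Y\to B$, which may be disconnected. Then $\langle K_i,\Phi\rangle=\langle P_i,\Phi\rangle=n$ and $\langle K_i,K_i\rangle=K_f^2$. We write $\kappa=\langle P_i,P_i\rangle=K_{f'}^2/\beta$.

By the index theorem, $\|D\|^2=-\langle D,D\rangle$ is positive semidefinite on the real classes orthogonal to $\Phi$. After dividing by its kernel, we may regard the $K_i$ and $P_i$ as points of a Euclidean space. The group $\mathrm{Gal}(B'/B)$ acts on $S'$ and preserves $K_{f'}$. Hence $\mathcal G$ permutes the $P_i$ in the same way as the $p_i$, and the distances $\rho_{ij}=\|P_i-P_j\|$ are $G$-invariant. Let $\rho$ be their maximum.

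The classes $K_i$ and $P_i$ are nef and $K_i-P_i$ is effective, so $0\le\kappa\le\langle K_i,P_i\rangle\le K_f^2$. Thus
\begin{equation}\label{eq-KP}
\kappa\le K_f^2,\qquad\|K_i-P_i\|^2\le K_f^2 .
\end{equation}
The pull-backs of $M$ and $M'$ to $Y$ are $\sum K_j$ and $\sum P_j$. Intersecting them with $K_1$ and $P_1$ respectively, we find
\begin{equation}\label{eq-variance}
M^2=\delta K_f^2+\frac12\sum_j\|K_1-K_j\|^2,\qquad
\frac{M'^2}{\beta}=\delta\kappa+\frac12\sum_j\rho_{1j}^2 .
\end{equation}

\emph{Step 2: the diagonal.}
The diagonal of $S'\times_{B'}S'$ is a Cartier divisor except at the points $(o,o)$ with $o$ a node of a fiber. Near such a point the threefold is $x_1y_1=x_2y_2$. Let $V$ be the complex space obtained by the small resolution that blows up the ideal $(x_1,x_2)$ near each of these points. In the chart $x_1=ux_2$, $y_2=uy_1$, the strict transform $\Delta$ of the diagonal is $\{u=1\}$. So $\Delta$ is a Cartier divisor on $V$, and is isomorphic to $S'$. The line bundles $\calo_V(-\Delta)|_\Delta$ and $\calo_{S'}(K_{f'})$ agree away from the nodes, and hence everywhere.

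For $j\ge2$ the pair $(p_1',p_j')$ defines, after blowing up $Y$, a morphism $Y\to V$ whose image is not contained in $\Delta$. Let $D_j\ge0$ be the pull-back of $\Delta$, and put
$$r_j=\langle D_j,\Phi\rangle\ge0,\qquad s_j=\langle D_j,P_1\rangle\ge0 .$$
Since $D_j$ maps into $\Delta$, we have $\langle D_j,P_j\rangle=s_j$ and $\langle D_j,D_j\rangle=-s_j$. The class $2nD_j-r_j(P_1+P_j)$ is orthogonal to $\Phi$, so
$$-4n^2s_j-8nr_js_j+r_j^2(4\kappa+\rho_{1j}^2)\le0 .$$
In particular,
\begin{equation}\label{eq-gap}
r_j^2\rho_{1j}^2\le4n(n+2r_j)\,s_j .
\end{equation}

\emph{Step 3: the numbers $r_j$ and $s_j$.}
We claim that
\begin{equation}\label{eq-different}
\sum_{j\ge2}(p'_1)_*D_j=\frac N\beta\,R' .
\end{equation}
Let $y$ be a general point of a curve in $Y$ that $p_1'$ maps onto a curve $T\subset S'$. Near $p_1'(y)$ the map $f'$ is smooth and $\wt S'\to S'$ is an isomorphism. In suitable analytic coordinates, $T=\{z=0\}$ and $\wt S'\to\wt X'$ is $(z,w)\mapsto(z^e,w)$. Exactly $e$ of the maps $p_j'$ send $y$ to $p_1'(y)$, and near $y$ these are the composites of $p_1'$ with $(z,w)\mapsto(\zeta z,w)$, where $\zeta^e=1$. Hence $\sum D_j=(e-1)p_1'^*T$ near $y$. As $e-1$ is the coefficient of $T$ in $R'$, this proves \eqref{eq-different}.

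By \eqref{eq-different} and \eqref{eq-hurwitz},
$$\sum r_j=r,\qquad s:=\sum s_j=\frac{K_{f'}\cdot R'}\beta=\kappa-\frac{M'\cdot K_{\tilde h'}}\beta .$$
If $g(h)\ge1$, then $K_{h'}$ is nef and so $M'\cdot K_{\tilde h'}\ge0$. If $g(h)=0$, we use Lemma \ref{lem-ruled} and \eqref{eq-variance}. This gives
\begin{equation}\label{eq-s}
s\le\kappa\quad\text{if }g(h)\ge1,\qquad\qquad s\le\kappa+\frac\delta n\Big(\kappa+\frac{\rho^2}2\Big)\quad\text{if }g(h)=0 .
\end{equation}

The curve $\Phi$ is a Galois cover of a fiber of $h$ with group $\mathcal G$. The stabilizer $I_y$ of a point $y\in\Phi$ acts trivially on $B'$, because $\Phi$ is general. It therefore embeds in $G$. We have $p_1(y)=p_j(y)$ if and only if $j$ lies in the $I_y$-orbit of $1$. In that case, by the local description above, the multiplicity of $D_j|_\Phi$ at $y$ is the ramification index of $p_1|_\Phi$ at $y$. This index is the order of the stabilizer of $1$ in $I_y$. Hence the $r_j$ are given by \eqref{eq-rj}, where $y$ runs over the points of $\Phi$ with $I_y\ne1$.

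\smallskip
\emph{Step 4: conclusion.}
Put $c=c(\delta)$, and note that $c\ge24$. Lemma \ref{lem-group} and \eqref{eq-gap} give
$$\rho^2\le4c\,\frac{n(n+2r)}{r^2}\,s .$$
If $g(h)\ge1$ and $r\ge n/2$, then \eqref{eq-s} yields $\rho^2\le32c\kappa$. If $g(h)=0$, then $r\ge n$, and $n\ge\theta(\delta)\ge12\delta c$. Now \eqref{eq-s} yields
$$\rho^2\le12cs\le12c\kappa+\kappa+\frac{\rho^2}2,$$
so again $\rho^2\le32c\kappa$. By \eqref{eq-KP} and the triangle inequality,
$$\|K_1-K_j\|^2\le\big(\sqrt{32c}+2\big)^2K_f^2\le37cK_f^2 .$$
Finally \eqref{eq-variance} gives $M^2\le20\,\delta cK_f^2=\frac12\theta(\delta)K_f^2$.
\end{proof}

For the constant $C_0$ we need the following result. It is \cite[Cor.\,2.5]{TT} with the parameters $1/3$ and $1/4$.

\begin{theorem}[Tessera--Tointon]\label{thm-TT}
There are absolute constants $l_0\ge2$ and $J\ge1$ with the following property. Let $G$ be a transitive group of automorphisms of a connected graph with $\delta$ vertices and diameter $l$, whose balls of radius one have $\nu$ vertices. If $l\ge l_0$ and $l\ge(\delta/\nu)^{1/3}$, then $G$ has a normal subgroup $H$ whose orbits have diameter at most $l^{3/4}$, such that $G/H$ has an abelian subgroup of index at most $J$.
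\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem-group}]
We may assume that $\rho>0$ and that $\rho_{12}\le\dots\le\rho_{1\delta}$. For $j\ge2$ consider the graph on $\{1,\dots,\delta\}$ in which $a\ne b$ are adjacent when $\rho_{ab}\le\rho_{1j}$. It is $G$-invariant and has an edge, so it is connected by primitivity. If $l_j$ is its diameter, then $\rho\le l_j\rho_{1j}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-CS}
r^2\rho^2\le\Big(\sum_{j\ge2}l_j\,r_j\rho_{1j}\Big)^2\le\Big(\sum_{j\ge2}l_j^2\Big)\sum_{j\ge2}r_j^2\rho_{1j}^2 .
\end{equation}
In the $j$-th graph a ball of radius one has at least $j$ vertices. The balls around every third vertex of a shortest path are disjoint, so $l_j\le3\delta/j$. Therefore $\sum l_j^2\le9\delta^2(\pi^2/6-1)\le6\delta^2$, which proves the inequality with the constant $6\delta^2$.

We now show that $C_0=\max\{3l_0^2,16J^2\}$ works. If $l_j\le l_0(\delta/j)^{1/3}$ for every $j$, then $\sum l_j^2\le3l_0^2\delta$, and \eqref{eq-CS} suffices.

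Otherwise Theorem \ref{thm-TT} applies to one of the graphs. The subgroup $H$ is intransitive, hence trivial, since a nontrivial normal subgroup of a primitive group is transitive. So $G$ has an abelian subgroup of index at most $J$, and its irreducible real representations have dimension at most $2J$.

Move the origin so that $\sum x_i=0$. Then $G$ acts orthogonally on the span of the $x_i$ by permuting them. Decompose this span orthogonally into irreducible summands. Each summand $W$ is faithful. Indeed, a nontrivial kernel would be transitive, so the projections $w_i$ of the $x_i$ to $W$ would all be equal, and hence zero. By irreducibility, the invariant quadratic form $w\mapsto\sum_i(w,w_i)^2$ is a multiple of $\|w\|^2$. Let $I\ne1$ be a subgroup, and let $\mathrm{pr}_I$ be the orthogonal projection onto the $I$-invariant vectors. We get
$$\sum_i\|w_i-\mathrm{pr}_Iw_i\|^2=\frac{\dim W-\dim W^I}{\dim W}\sum_i\|w_i\|^2\ge\frac1{2J}\sum_i\|w_i\|^2 .$$
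Sum over all $W$, and use $\sum_{\gamma\in I}\|x-\gamma x\|^2=2|I|\,\|x-\mathrm{pr}_Ix\|^2$ and $\|x_i\|=\|x_1\|\ge\rho/2$. This gives
$$\frac1\delta\sum_i\sum_{\gamma\in I}\|x_i-\gamma x_i\|^2\ge\frac{|I|\,\rho^2}{4J}.$$
Since the family $(I_y)$ is invariant under conjugation, $\sum_y\sum_{\gamma\in I_y}\|x_i-\gamma x_i\|^2$ does not depend on $i$. Hence
$$\rho\sum_jr_j\rho_{1j}\ \ge\ \sum_jr_j\rho_{1j}^2\ \ge\ \frac{\rho^2}{4J}\cdot\frac1N\sum_y|I_y|\ \ge\ \frac{r\rho^2}{4J}.$$
By the Cauchy--Schwarz inequality, $r^2\rho^2\le16J^2\delta\sum r_j^2\rho_{1j}^2$.
\end{proof}

\section{Fibrations whose genus has the maximal order}\label{sec-example}

Example \ref{ex-1} gives the lower bound in Theorem \ref{thm-order}, and Example \ref{ex-2} shows that the term $d^2K_f^2$ in Theorem \ref{thm-general} is needed. The first example adapts the construction of \cite[\S5]{LL1}, in which the branch curve has one point of high multiplicity. We replace the ruled surface used there by a fiber bundle of large index.

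\begin{example}\label{ex-1}
Let $m\ge2$, and let $N\ge4$ be a multiple of $m$. There is a minimal surface $S$ of general type with $q(S)=1$, whose Albanese fibration has gonality at most $2m$, such that
$$\chi(\calo_S)<\tfrac52(N-1),\qquad g>\tfrac m2(N-1)^2 .$$
\end{example}

Put $\ell=N/m$ and $k=N-2$, so that $k\ge2$ and $k\ge\ell$. Let $Z$ be the smooth projective curve $y^m=x^N+1$. It has gonality at most $m$, and $2g(Z)-2=m(k-\ell)$. The group $G=\mu_N\times\mu_m$ acts on $Z$ with quotient $\bbp^1$ and three branch points, of orders $N,N,m$. Embed $G$ in the $N$-torsion of an elliptic curve $E'$, and consider
$$X=(E'\times Z)/G,\qquad h:X\to E'/G,\qquad\psi:X\to Z/G=\bbp^1 .$$
We have $q(X)=1$, $\chi(\calo_X)=0$ and $b_2(X)=2$. Let $\Gamma\cong Z$ be a fiber of $h$, let $\Gamma_0=\Gamma/m$, and let $\Theta$ be the reduction of a fiber of $\psi$ of multiplicity $N$. Then
$$\Theta^2=\Gamma_0^2=0,\qquad\Theta\cdot\Gamma_0=1,\qquad K_X\equiv(k-\ell)\Theta .$$

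A divisor class of degree $N$ on $E'$ is $G$-invariant, so it defines a rational point of the Picard scheme of the generic fiber of $\psi$. By Tsen's theorem this point comes from a divisor. Hence there is a divisor $L$ on $X$ with $L\cdot\Theta=1$, that is, $L\equiv\frac12(L^2)\,\Theta+\Gamma_0$. Adding a multiple of $\Theta$, we arrange that
$$L^2=\alpha+k-\ell,\qquad\text{where }\ \alpha=(k+1)^2+2+\epsilon,\quad\epsilon\in\{0,1\}.$$
Let $\tau:\wt X\to X$ be the blow-up of a very general point $p$, with exceptional curve $\cale$. Put
$$\wt L=\tau^*L-k\cale,\qquad A=2\wt L-K_{\wt X}\equiv\tau^*(\alpha\Theta+2\Gamma_0)-(2k+1)\cale .$$
Then $A^2=4k+11+4\epsilon$.

\begin{claim}
Every irreducible curve on $\wt X$ has $A$-degree at least $2$.
\end{claim}

\begin{proof}
This is clear for $\cale$. Let $\wt D$ be the strict transform of an irreducible curve $D\equiv a\Theta+b\Gamma_0$ of multiplicity $\mu$ at $p$. Here $a\ge0$, $b=D\cdot\Theta$ is a nonnegative integer, and
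$$A\cdot\wt D=\alpha b+2a-(2k+1)\mu .$$
If $b=0$, then $D$ is a reduced fiber of $\psi$. Either $\mu=0$ and $a\ge1$, or $\mu=1$ and $a=N=k+2$. In both cases $A\cdot\wt D\ge2$.

Let $b\ge1$. Since $p$ is very general, the inequality of Ein and Lazarsfeld \cite{EL} gives $2ab=D^2\ge\mu(\mu-1)$. Hence
\[A\cdot\wt D\ge2b+\frac{\big((k+1)b-\mu\big)^2}b+\mu-\frac\mu b\ge2 .\qedhere\]
\end{proof}

Thus $A$ is ample, and $|2\wt L|=|K_{\wt X}+A|$ is base-point-free by Reider's theorem \cite{Rei}. Let $S\to\wt X$ be the double cover defined by $\wt L$ and a smooth member of this system. The classes
$$\wt L-\tfrac k{2k+1}A\qquad\text{and}\qquad K_{\wt X}+\wt L-\tfrac{k-1}{2k+1}A$$
are nonnegative combinations of $\tau^*\Theta$ and $\tau^*\Gamma_0$. So $\wt L$ and $K_{\wt X}+\wt L$ are ample. It follows that $K_S$ is ample, and that $q(S)=1$ by Kodaira vanishing. The Albanese fibers are ramified double covers of $Z$, and hence have gonality at most $2m$. The double cover formulas give
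$$\chi(\calo_S)=\tfrac12\wt L\cdot(\wt L+K_{\wt X})=\frac{5k+3+\epsilon}2-\ell,\qquad 2g-2=2m(k-\ell)+mL^2\ge m(k+1)^2 .$$
As $k+1=N-1$, this establishes Example \ref{ex-1}.

\begin{proof}[Proof of Theorem \ref{thm-order}]
For $d\le\chi$ we have $\theta(d)\chi\le Cd\chi^2$, so the upper bound follows from Theorem \ref{thm-main}.

For the lower bound, suppose first that $d\ge20$. Take $m=\lfloor d/5\rfloor\ge d/10$, and let $N$ be the largest multiple of $m$ not exceeding $2\chi/5$. Then $N>\chi/5\ge4$. The surface of Example \ref{ex-1} has gonality at most $d$ and $\chi(\calo_S)\le\chi$, and its Albanese genus exceeds $\frac d{20}\big(\frac{3\chi}{20}\big)^2$.

If $d<20$, it suffices to use the hyperelliptic examples of \cite[\S5]{LL1}, which have $\chi(\calo_S)=(3k+1)/2$ and $g=(k+1)^2$ for every odd $k\ge1$.
\end{proof}

\begin{example}\label{ex-2}
For all $k\ge2$ and $a\ge3$ there is a relatively minimal fibration $f:S\to E$ over an elliptic curve, which dominates no locally trivial fibration of positive genus over $E$, such that
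$$K_f^2=972(2k+1),\qquad2g-2=36(k+2)(a^2-2),\qquad d\le24a .$$
In particular $2g-2\ge d^2K_f^2/40000$. For fixed $k$ the gonality $d$ tends to infinity with $a$, by Theorem \ref{thm-general}.
\end{example}

Let $(P,\Theta_P)$ be a principally polarized abelian surface with $\mathrm{End}(P)=\bbz[\sqrt2]$; it is simple. Put $N=a^2-2$. The element $a+\sqrt2$ defines a polarization $L_P$ of type $(1,N)$ with $L_P\cdot\Theta_P=2a$. Take an elliptic curve $E'$ with its polarization of degree $N$, and divide $E'\times P$ by the graph of an anti-symplectic isomorphism between the kernels of the two polarizations. The quotient is an abelian threefold $T\supset P$, with a principal polarization $H$ that restricts to $L_P$. Put $E=T/P$.

Let $S_1\in|3H|$ be general and let $H_1=K_{S_1}=3H|_{S_1}$, so that $H_1^2=162$. A general fiber $F_1$ of $S_1\to E$ is a curve of class $3L_P$ on $P$. Hence $H_1\cdot F_1=18N$, and $F_1$ has gonality at most $2\Theta_P\cdot F_1=12a$. Blow up the base points of a general pencil in $|H_1|$, and let $D$ be the strict transform of a member. On the blow-up the canonical class is $2H_1-D$, and $H_1+kD$ is very ample. Let $S$ be the double cover branched along a smooth member of $|2(H_1+kD)|$. Then $K_S$ is the pull-back of the ample class $3H_1+(k-1)D$, and the three numerical assertions follow.

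Suppose that $S$ dominates a locally trivial fibration over $E$ with fiber $Z$ of positive genus. That fibration becomes a product after an \'etale base change of $E$. Let $S'$, $S_1'$ and $T'$ be the pull-backs of $S$, $S_1$ and $T$. We obtain a map $S'\to Z$ which is nonconstant on the fibers. By Kodaira vanishing and the Lefschetz theorem, the Albanese variety of $S'$ is isogenous to $T'$. So there is a nonzero homomorphism from $P$ to the Jacobian of $Z$, and $g(Z)\ge2$ because $P$ is simple. Two independent $1$-forms on $Z$ then give independent $1$-forms on $T'$ whose wedge product restricts to zero on $S_1'$. This contradicts the injectivity of $H^2(T',\bbc)\to H^2(S_1',\bbc)$, and Example \ref{ex-2} is established.

\end{document}
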